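\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\DeclareMathOperator{\ind}{ind}

\begin{document}
\title[Orthogonal Latin squares for a positive proportion of orders]{Almost $\sqrt{n}$ mutually orthogonal Latin squares for a positive proportion of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(n)$ be the maximum number of mutually orthogonal Latin squares of order $n$. Erd\H{o}s asked whether $N(n) \gg n^{1/2}$. We prove that $N(n) \geq n^{1/2}(\log n)^{-C}$ for all $n$ in a set of positive lower density, where $C$ is an absolute constant. For these $n$ we construct a pairwise balanced design on $n$ points whose block sizes are all primes of size at least $n^{1/2}(\log n)^{-O(1)}$. For such designs the exponent $1/2$ cannot be improved.
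\end{abstract}

\maketitle

\section{Introduction}

Let $N(n)$ denote the largest size of a family of mutually orthogonal Latin squares of order $n$. This paper concerns lower bounds for $N(n)$ that hold for many $n$. One has $N(n) \leq n-1$ for $n \geq 2$, with equality when $n$ is a prime power. MacNeish \cite{MacNeish} showed in 1922 that
$$ N(p_1^{a_1}\cdots p_r^{a_r}) \geq \min_i p_i^{a_i} - 1 $$
for distinct primes $p_1,\dots,p_r$. Euler had conjectured that $N(n) = 1$ whenever $n \equiv 2 \pmod 4$, but Bose, Shrikhande and Parker \cite{BSP} proved in 1960 that $N(n) \geq 2$ for every $n > 6$. We refer to \cite{ColbournDinitz} for a survey of constructions and to \cite{Rosin} for recent work on small orders.

Turning to large orders, Chowla, Erd\H{o}s and Straus \cite{CES} combined the constructions of \cite{BSP} with a sieve to obtain
$$ N(n) \gg n^{\theta} $$
with $\theta = 1/91$. Rogers \cite{Rogers} showed that any $\theta < 1/42$ is admissible, and Wilson \cite{Wilson74} reached $\theta = 1/17$ with a new recursive construction (see also \cite{BrouwerVanRees}). Better sieve estimates then gave $\theta = 1/14.8$ in work of Beth \cite{Beth} and $\theta = 1/14.3$ in work of Lu \cite{Lu}. Erd\H{o}s \cite{Erdos} asked whether one can take $\theta = 1/2$. This is Problem 724 in \cite{Bloom}.

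MacNeish's bound attains the exponent $1/2$ when $n$ is a prime power or a product of two prime powers of similar size. These orders have density zero, and we know of no earlier construction that attains this exponent on a set of positive density. Our main result provides one.

\begin{theorem}\label{thm-mols}
There are absolute constants $C, \delta > 0$ such that, for all sufficiently large $X$, at least $\delta X$ integers $n \leq X$ satisfy
$$ N(n) \geq \frac{n^{1/2}}{(\log n)^{C}}. $$
\end{theorem}

This does not answer the question of Erd\H{o}s, which concerns every $n$ and allows no logarithmic loss. It shows that the exponent he proposed is attained for a positive proportion of all orders.

The Latin squares come from a result on designs. A \emph{pairwise balanced design} consists of a finite set of points and a family of subsets, called blocks, such that any two distinct points lie in exactly one block.

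\begin{theorem}\label{thm-pbd}
There are absolute constants $C, \delta > 0$ such that the following holds for all sufficiently large $X$. For at least $\delta X$ integers $n \leq X$, there is a pairwise balanced design on $n$ points in which the size of every block is a prime and is at least $n^{1/2}(\log n)^{-C}$.
\end{theorem}

\begin{remark}\label{rem-sharp}
Theorem \ref{thm-pbd} is optimal apart from the values of $C$ and $\delta$. A design on $n$ points with more than one block has a block of size at most $n^{1/2}+1$. Moreover, if all block sizes are odd then so is $n$. In particular, every order that we obtain is odd.
\end{remark}

The classical way to get a design whose blocks have size near $n^{1/2}$ is to take $m$ parallel lines of an affine plane together with some of the points at infinity. The other affine lines then give blocks of sizes $m$ and $m+1$, which cannot both be large primes. We remove this obstruction by changing the incidences on a bounded number of the $m$ lines, in a way that depends on the cyclotomic class of the slope. The blocks of size $m$ disappear, and blocks of two nearby prime sizes take their place. The idea of prescribing the cyclotomic classes of differences goes back to Wilson \cite{Wilson72}; see \cite{BurattiPasotti} for its treatment by character sums. The piecewise linear relations that we use are multivalued relatives of cyclotomic orthomorphisms \cite{Evans}. The construction needs three primes in a bounded interval, which are supplied by the work of Maynard \cite{Maynard} and Tao in a form due to Pintz \cite{Pintz}. We count the resulting orders by the second moment method of Romanoff \cite{Romanoff}.

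The plan of the paper is the following. Section \ref{sec2} deduces Theorem \ref{thm-mols} from Theorem \ref{thm-pbd} and justifies Remark \ref{rem-sharp}. Section \ref{sec3} contains the construction. In Section \ref{sec4} we show that it reaches a positive proportion of orders, which proves Theorem \ref{thm-pbd}.

\section{Designs with prime block sizes}\label{sec2}

Throughout, $\F_p$ is the field with $p$ elements, $\Z_m$ is the group of residues modulo $m$, and $[h] = \{1,\dots,h\}$. The following is a special case of a theorem of Bose, Shrikhande and Parker \cite{BSP}. We recall its short proof.

\begin{lemma}\label{lem:bsp}
Let $k \geq 3$ be an integer. If there is a pairwise balanced design on $n$ points whose block sizes are primes not less than $k$, then $N(n) \geq k-2$.
\end{lemma}

\begin{proof}
Identify each block of size $p$ with $\F_p$. For $2 \leq j \leq k-1$, define an array $Q_j$, with rows, columns and entries indexed by the points, by $Q_j(x,x) = x$ and
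$$ Q_j(x,y) = jx + (1-j)y \qquad (x \neq y), $$
where the right side is computed in the block through $x$ and $y$. If $x \neq y$ and $j \neq j'$, then $x$, $y$, $Q_j(x,y)$ and $Q_{j'}(x,y)$ are four distinct points of this block. Any two of them determine the block, and then determine $(x,y)$ by linear algebra. If $x = y$, then all four coincide. Hence any two of the four quantities determine $(x,y)$ in every case, which says that the $Q_j$ are mutually orthogonal Latin squares.
\end{proof}

Theorem \ref{thm-mols} follows from Theorem \ref{thm-pbd} and Lemma \ref{lem:bsp}, after increasing $C$ by $1$.

To justify Remark \ref{rem-sharp}, consider a design on $n$ points with more than one block, all of size at least $k \geq 2$. A point outside a given block is joined to the points of that block by at least $k$ different blocks. Thus $n - 1 \geq k(k-1)$, and $k \leq n^{1/2}+1$. Also, $n-1$ is the sum of $|\Gamma|-1$ over the blocks $\Gamma$ through a fixed point, so $n$ is odd when all block sizes are odd.

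\section{A cyclotomic construction}\label{sec3}

This section is purely combinatorial. In the application, $A$, $B$ and $R$ will be bounded, $x$ and $L$ will be of the size of a power of $\log n$, and $w$ and $s$ will be of size $n^{1/2+o(1)}$.

\begin{proposition}\label{construction}
Let $A,B,R$ be positive integers with $B \geq 2R+2$. There exist positive integers $\lambda$ and $J$, with $\lambda$ even, that depend only on $A,B,R$ and have the following property. Let $w,x,L,s$ be positive integers with $s > 2A+1$, and put
$$ q = Lw+1, \qquad u = xw+1. $$
Assume that:
\begin{enumerate}
\item the five numbers $q$, $u$, $s$, $s-1-A$ and $s-1+B$ are prime;
\item $w \equiv \lambda \pmod{2\lambda}$ and $x \leq (1-1/R)L$;
\item $q(L\lambda)^{-J} \geq s + Jq^{1/2}$.
\end{enumerate}
Then there is a pairwise balanced design on $(s-1)q+u$ points, each of whose block sizes is one of the primes in {\rm (1)}.
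\end{proposition}

The points will form $s-1$ copies of $\F_q$ together with $u$ points at infinity. Of these copies, $h = 2A$ are special, in that a block may meet them in several points or in none. In Lemma \ref{lem:construction1} we choose these intersection numbers, so that the block sizes are right and every type of pair is covered the right number of times in total. In Lemma \ref{lem:construction2} we choose field elements that spread these pairs evenly over the nonzero differences. In Lemma \ref{lem:construction3} we check that the result is a design.

\begin{lemma}\label{lem:construction1}
Let $h = 2A$. There is an even positive integer $\lambda = \lambda(A,B,R)$ such that, for each integer $0 \leq \tau \leq R+1$, there is a function $m_\tau: [h] \times \Z_\lambda \rightarrow \Z_{\geq 0}$ satisfying:
\begin{enumerate}
\item $\sum_{\sigma} m_\tau(a,\sigma) = \lambda$ for every $a$;
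\item $\sum_{\sigma} m_\tau(a,\sigma)m_\tau(a',\sigma) = \lambda$ whenever $a \neq a'$;
\item $\sum_{\sigma} m_\tau(a,\sigma)(m_\tau(a,\sigma)-1) = \tau\lambda$ for every $a$;
\item $m_0$ is identically $1$, and if $\tau \geq 1$ then $\sum_a m_\tau(a,\sigma) - h \in \{-A, 1, B\}$ for every $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant function $m_0 = 1$ works for any $\lambda$, so let $\tau \geq 1$. The probability distribution with mean zero on $\{-A,1\}$ has second moment $A$, and the one on $\{-A,B\}$ has second moment $AB$. Since $A \leq h\tau \leq AB$, a rational convex combination of the two is the law of a random variable $\xi \in \{-A,1,B\}$ with
$$ \E \xi = 0, \qquad \E \xi^2 = h\tau. $$
The three vectors
$$ (A-1,-1,\dots,-1), \qquad (1,0,\dots,0), \qquad (B,0,\dots,0) $$
in $\Z^h$ have coordinate sums $-A$, $1$ and $B$. In each of them the sum of the squares of the coordinates equals the square of their sum; for the first this is the identity $(A-1)^2 + (2A-1) = A^2$. Let $(D_1,\dots,D_h)$ be obtained from the vector with sum $\xi$ by a uniformly random permutation of the coordinates. Then $D_a \geq -1$, $\sum_a D_a = \xi$ and $\sum_a D_a^2 = \xi^2$. By symmetry,
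$$ \E D_a = 0, \qquad \E D_a^2 = \tau, \qquad \E D_aD_{a'} = 0 \quad (a \neq a'). $$
Choose an even $\lambda$ that is a common denominator of all the probabilities involved, for all $1 \leq \tau \leq R+1$. Then $(D_1,\dots,D_h)$ can be realized as a function of a uniformly random $\sigma \in \Z_\lambda$, and $m_\tau(a,\sigma) = 1 + D_a(\sigma)$ has the four properties.
\end{proof}

Take $\lambda$ from Lemma \ref{lem:construction1} and put $J = 3h\lambda$. For the rest of the section, let $w,x,L,s$ satisfy the hypotheses of Proposition \ref{construction}.

Put $y = L-x$ and $r = \lfloor L/y \rfloor$, so that $1 \leq r \leq R$. Partition $\{0,1,\dots,L-1\}$ into three intervals $I_0, I_r, I_{r+1}$ with
$$ |I_0| = x, \qquad |I_r| = (r+1)y - L, \qquad |I_{r+1}| = L - ry. $$
Here and below, a partition may have empty parts. From now on $\tau$ ranges over $\{0,r,r+1\}$. Since $r|I_r| + (r+1)|I_{r+1}| = L$, we can choose integers $\theta_{\tau,i}$ such that
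\begin{equation}\label{eq:tiling}
\{0,1,\dots,L-1\} = \bigsqcup_{\tau} \bigsqcup_{1 \leq i \leq \tau} (I_\tau + \theta_{\tau,i}).
\end{equation}

As $L\lambda$ divides $q-1$, the discrete logarithm to a fixed primitive root gives a surjective homomorphism $\ind: \F_q^* \rightarrow \Z_{L\lambda}$. Since $w/\lambda$ is odd,
\begin{equation}\label{eq:minus-one}
\ind(-1) = Lw/2 = L\lambda/2 \quad \text{in } \Z_{L\lambda}.
\end{equation}
Every element of $\Z_{L\lambda}$ can be written uniquely as $t + L\sigma$ with $0 \leq t < L$ and $\sigma \in \Z_\lambda$.

A \emph{label} is a triple $\ell = (\tau,a,\omega) \in \{0,r,r+1\} \times [h] \times \Z_\lambda$, and $\tau$ is its \emph{type}. There are $J$ labels. Let $\CE_a$ be the set of labels with second coordinate $a$. By property (1) of Lemma \ref{lem:construction1}, we can assign to each label an element $\sigma_\ell \in \Z_\lambda$ so that, for all $\tau,a,\sigma$, exactly $m_\tau(a,\sigma)$ labels of type $\tau$ in $\CE_a$ have $\sigma_\ell = \sigma$. For a label $\ell$ of type $\tau$, define
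$$ C_\ell = \{\beta \in \F_q^*: \ind \beta \in I_\tau + L\sigma_\ell\}. $$
Call two distinct labels $\ell,\ell'$ \emph{linked} if they have the same type and $\sigma_\ell = \sigma_{\ell'}$. Linked labels have $C_\ell = C_{\ell'}$, and distinct labels that are not linked have $C_\ell \cap C_{\ell'} = \emptyset$.

\begin{lemma}\label{lem:construction2}
There are distinct elements $e_\ell \in \F_q$, one for each label, and a set $V \subset \F_q$ of size $s-1-h$ containing none of them, such that the following hold.
\begin{enumerate}
\item For every $v \in V$ and $a \in [h]$, the sets $(v-e_\ell)C_\ell$ with $\ell \in \CE_a$ partition $\F_q^*$.
\item For all $a,a' \in [h]$, equal or not, the sets $(e_{\ell'}-e_\ell)C_\ell$, taken over the linked pairs $(\ell,\ell') \in \CE_a \times \CE_{a'}$, partition $\F_q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prescribe values of $\ind$ on the differences that imply (1) and (2), and then show that these values can be attained.

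For $v \in V$ and $\ell = (\tau,a,\omega)$, we require that
\begin{equation}\label{eq:cond1}
\ind(v-e_\ell) = L(\omega - \sigma_\ell).
\end{equation}
Then $(v-e_\ell)C_\ell = \ind^{-1}(I_\tau + L\omega)$. As $\tau$ and $\omega$ vary these sets partition $\F_q^*$, which gives (1).

Next let $a < a'$. By property (2) of Lemma \ref{lem:construction1}, there are exactly $\lambda$ linked pairs $(\ell,\ell') \in \CE_a \times \CE_{a'}$ of each type $\tau$. Index them by $\pi \in \Z_\lambda$, and require of the pair with index $\pi$ that
\begin{equation}\label{eq:cond2}
\ind(e_{\ell'}-e_\ell) = L(\pi - \sigma_\ell).
\end{equation}
Then $(e_{\ell'}-e_\ell)C_\ell = \ind^{-1}(I_\tau + L\pi)$, which gives (2) for $a < a'$. The case $a > a'$ follows on multiplying by $-1$.

Finally let $a = a'$. By property (3) of Lemma \ref{lem:construction1}, there are $\tau\lambda/2$ unordered linked pairs of type $\tau$ in $\CE_a$. Order each of them arbitrarily, and index them by $(i,\pi)$ with $1 \leq i \leq \tau$ and $0 \leq \pi < \lambda/2$. Require of the pair $(\ell,\ell')$ with index $(i,\pi)$ that
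\begin{equation}\label{eq:cond3}
\ind(e_{\ell'}-e_\ell) = \theta_{\tau,i} + L(\pi - \sigma_\ell).
\end{equation}
By \eqref{eq:minus-one}, the reversed pair satisfies the same equation with $\pi + \lambda/2$ in place of $\pi$. The sets in (2) are therefore
$$ \ind^{-1}(I_\tau + \theta_{\tau,i} + L\pi) \qquad (1 \leq i \leq \tau, \ \pi \in \Z_\lambda), $$
and they partition $\F_q^*$ by \eqref{eq:tiling}.

It remains to find the elements. Let $z_1,\dots,z_j \in \F_q$ be distinct, where $1 \leq j \leq J$, and let $b_1,\dots,b_j \in \Z_{L\lambda}$. For multiplicative characters $\chi_1,\dots,\chi_j$ of $\F_q$ that are not all trivial, Weil's bound (see \cite[Theorem 5.41]{LidlNiederreiter}) gives
$$ \Big| \sum_{z \neq z_1,\dots,z_j} \chi_1(z-z_1)\cdots\chi_j(z-z_j) \Big| \leq (j-1)q^{1/2}. $$
By orthogonality of the characters of order dividing $L\lambda$, the number of $z \neq z_1,\dots,z_j$ with $\ind(z-z_i) = b_i$ for all $i$ is therefore at least
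$$ \frac{q-j}{(L\lambda)^j} - (j-1)q^{1/2} \geq \frac{q}{(L\lambda)^J} - Jq^{1/2} \geq s. $$
Conditions \eqref{eq:cond2} and \eqref{eq:cond3} prescribe at most one value for each unordered pair of labels. Hence we can choose the $e_\ell$ one after another. Once this is done, at least $s$ elements $v$ satisfy \eqref{eq:cond1} for every $\ell$, and we let $V$ consist of $s-1-h$ of them.
\end{proof}

We can now define the design. Let
$$ \Sigma = \{0\} \cup \ind^{-1}(I_0 + L\Z_\lambda), \qquad U = \{\infty_\beta: \beta \in \Sigma\}, $$
where the $\infty_\beta$ are new symbols. Then $|U| = 1+xw = u$. The point set is the disjoint union
$$ (V \times \F_q) \sqcup ([h] \times \F_q) \sqcup U, $$
which has $(s-1)q+u$ elements. For $a \in [h]$, put $O_a(0) = \{0\}$ and
$$ O_a(\beta) = \{\beta e_\ell: \ell \in \CE_a, \ \beta \in C_\ell\} \qquad (\beta \in \F_q^*). $$
For $\beta,c \in \F_q$, let $\Gamma_{\beta,c}$ consist of the points $(v,\beta v+c)$ with $v \in V$, the points $(a,t+c)$ with $a \in [h]$ and $t \in O_a(\beta)$, and also $\infty_\beta$ if $\beta \in \Sigma$.

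\begin{lemma}\label{lem:construction3}
The sets $\Gamma_{\beta,c}$, the sets $\{v\} \times \F_q$ for $v \in V$, and the set $U$ are the blocks of a pairwise balanced design. Their sizes lie in $\{q,u,s,s-1-A,s-1+B\}$.
\end{lemma}

\begin{proof}
If $\ind\beta \in I_\tau + L\sigma$, then $|O_a(\beta)| = m_\tau(a,\sigma)$, because the $e_\ell$ are distinct. In particular $|O_a(\beta)| = 1$ for all $\beta \in \Sigma$, and for these $\beta$ we get $|\Gamma_{\beta,c}| = |V| + h + 1 = s$. For $\beta \notin \Sigma$, property (4) of Lemma \ref{lem:construction1} gives
$$ |\Gamma_{\beta,c}| = s-1-h + \sum_a m_\tau(a,\sigma) \in \{s-1-A,\ s,\ s-1+B\}. $$

Now consider two distinct points. If both lie in $U$, or both lie in the same set $\{v\} \times \F_q$, then this set is the only block containing them. In all other cases only the blocks $\Gamma_{\beta,c}$ can contain both, and we must show that exactly one pair $(\beta,c)$ works.

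If one point is $\infty_\beta$, then $\beta$ is determined. The other point is $(v,z)$ or $(a,z)$, and it determines a unique $c$ since $|O_a(\beta)| = 1$. If the points are $(v,z)$ and $(v',z')$ with $v \neq v'$, then the equations $z = \beta v + c$ and $z' = \beta v'+c$ have a unique solution.

Suppose that the points are $(v,z)$ and $(a,z')$. The blocks with $\beta \neq 0$ containing both correspond bijectively to the solutions $(\ell,\beta)$ of
$$ z - z' = \beta(v-e_\ell), \qquad \ell \in \CE_a, \quad \beta \in C_\ell. $$
By property (1) of Lemma \ref{lem:construction2}, there is one solution if $z \neq z'$ and none if $z = z'$. On the other hand, the number of blocks with $\beta = 0$ containing both points is zero if $z \neq z'$ and one if $z = z'$.

Suppose finally that the points are $(a,z)$ and $(a',z')$, where $a = a'$ is allowed. The blocks with $\beta \neq 0$ containing both correspond bijectively to the solutions $(\ell,\ell',\beta)$ of
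$$ z'-z = \beta(e_{\ell'}-e_\ell), \qquad (\ell,\ell') \in \CE_a \times \CE_{a'} \text{ linked}, \quad \beta \in C_\ell. $$
By property (2) of Lemma \ref{lem:construction2}, there is one solution if $z \neq z'$ and none if $z = z'$. The blocks with $\beta = 0$ contribute as in the previous case.
\end{proof}

Proposition \ref{construction} follows from Lemma \ref{lem:construction3}.

\section{Designs for a positive proportion of orders}\label{sec4}

Our aim in this section is Theorem \ref{thm-pbd}. We shall show that the numbers $(s-1)q+u$ given by Proposition \ref{construction} have positive lower density. Write $\psi(m) = m/\varphi(m)$. We use the inequality $\psi(mm') \leq \psi(m)\psi(m')$ and the standard estimate
\begin{equation}\label{eq:psi}
\sum_{m \leq Y} \psi(m)^k \ll_k Y.
\end{equation}
We also use Selberg's upper bound sieve (see \cite[Chapters 3 and 4]{HalberstamRichert}), which takes the following form when combined with Mertens' theorem.

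\begin{lemma}\label{lem:sieve}
Let $\kappa$ and $M$ be positive integers, let $z \geq 2$, and let $Z,E \geq 0$. Let $\mathcal{P}$ be the set of primes $p \nmid M$ with $2\kappa < p < z$, and let $\rho$ be a multiplicative function with
$$ \frac{\kappa}{p} - \frac{\kappa^2}{p^2} \leq \rho(p) \leq \frac{\kappa}{p} \qquad (p \in \mathcal{P}). $$
Consider a finite sequence of integers. Suppose that, for each squarefree $d \leq z^2$ composed of primes in $\mathcal{P}$, the number of terms divisible by $d$ differs from $\rho(d)Z$ by at most $E$. Then the number of terms with no prime factor below $z$ is
$$ \ll_\kappa \frac{\psi(M)^\kappa Z}{(\log z)^\kappa} + Ez^2. $$
\end{lemma}

The next lemma supplies the primes $q$ and $u$. It is important that $R$ does not depend on $\lambda$, since $\lambda$ will be chosen in terms of $R$.

\begin{lemma}\label{lem:pairs}
There is an absolute integer constant $R \geq 2$ with the following property. Fix an even positive integer $\lambda$ and a constant $C_1 \geq 2$. Let $W$ be sufficiently large and let $(\log W)^2 \leq \Lambda \leq (\log W)^{C_1}$. Let $\CT$ be the set of integer triples $(w,x,L)$ such that
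$$ W < w \leq 2W, \qquad w \equiv \lambda \pmod{2\lambda}, \qquad \Lambda/2 < x \leq (1-1/R)L, \qquad L \leq \Lambda, $$
and such that $xw+1$ and $Lw+1$ are prime. Then $|\CT| \gg_\lambda W\Lambda^2(\log W)^{-2}$.
\end{lemma}

\begin{proof}
Let $w$ range over the $W/(2\lambda) + O(1)$ integers in $(W,2W]$ that are congruent to $\lambda$ modulo $2\lambda$. Let $\nu(w)$ be the number of $L \in (\Lambda/2,\Lambda]$ for which $Lw+1$ is prime. Since $\lambda$ is even, the class $1+L\lambda \pmod{2L\lambda}$ is reduced. The Siegel--Walfisz theorem (see \cite[Chapter 22]{Davenport}) and the bound $\varphi(2L\lambda) \leq 2L\varphi(\lambda)$ give
$$ \sum_w \nu(w) = (1+o(1)) \sum_{\Lambda/2 < L \leq \Lambda} \frac{LW}{\varphi(2L\lambda)\log W} \geq \Big(\frac14 + o(1)\Big) \frac{W\Lambda}{\varphi(\lambda)\log W}. $$
In particular the mean value of $\nu$ tends to infinity. By the Cauchy--Schwarz inequality,
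\begin{equation}\label{eq:pairs}
\sum_w \binom{\nu(w)}{2} \geq \Big(\frac1{16} + o(1)\Big) H, \qquad \text{where } H = \frac{\lambda W\Lambda^2}{\varphi(\lambda)^2(\log W)^2}.
\end{equation}
The left side counts the triples $(w,x,L)$ with $\Lambda/2 < x < L \leq \Lambda$ for which $xw+1$ and $Lw+1$ are prime. Such a triple lies in $\CT$ unless $y = L-x$ is less than $\Lambda/R$.

For fixed $x$ and $L$, apply Lemma \ref{lem:sieve} to the numbers $(xw+1)(Lw+1)$, with $\kappa = 2$, $M = \lambda Lxy$, $\rho(p) = 2/p$, $z = W^{1/5}$, $Z = W/(2\lambda)$ and $E = z^2$. The number of $w$ for which both factors are prime is
$$ \ll \psi(L)^2\psi(x)^2\psi(y)^2 \frac{H}{\Lambda^2}. $$
By H\"older's inequality and \eqref{eq:psi}, the sum of this over the pairs $(x,L)$ with $y < \Lambda/R$ is $O(H/R)$, with an absolute implied constant. For a large absolute $R$ this is at most $H/32$, and the lemma follows from \eqref{eq:pairs}.
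\end{proof}

For the other three primes we quote the following form of the Maynard--Tao theorem. It is established in \cite[Section 2]{Pintz}; see also the proof of \cite[Theorem 3.1]{MaynardDense}. Recall that a finite set of integers is admissible if it omits a residue class modulo every prime.

\begin{lemma}\label{lem:clusters}
There is an absolute constant $K$ with the following property. Let $\{b_1,\dots,b_K\}$ be a fixed admissible set of $K$ nonnegative integers. There exists $\eta > 0$ such that, for all large $S$, there are $\gg S(\log S)^{-K}$ integers $m \in [S,2S)$ for which at least three of the numbers $m+b_i$ are prime and none of the $K$ numbers $m+b_i$ has a prime factor below $S^\eta$.
\end{lemma}

Fix $R$ as in Lemma \ref{lem:pairs}, and apply Lemma \ref{lem:clusters} to the admissible set given by $b_i = (2R+2)K!\,i$. By the pigeonhole principle, the same three indices give primes for a positive proportion of these $m$. We denote the middle prime by $s$. Thus for every large $S$ we obtain distinct integers $c_1,\dots,c_K$, one of which is $0$, integers $A \geq 1$ and $B \geq 2R+2$, and a set $\CS \subset [S,3S]$ with
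\begin{equation}\label{eq:S-size}
|\CS| \gg S(\log S)^{-K},
\end{equation}
such that for each $s \in \CS$ the numbers $s-1-A$, $s$, $s-1+B$ are prime and no $s+c_i$ has a prime factor below $S^\eta$. Let $\lambda$ and $J$ be given by Proposition \ref{construction}. The numbers $c_i$, $A$, $B$, $\lambda$, $J$ may depend on $S$, but only through the choice of three indices. They are therefore bounded, and all implied constants below are absolute. Let $J_0$ be the largest value of $J$ over all choices of the three indices.

Now let $X$ be large, and set
$$ \Lambda = (\log X)^{K+5}, \qquad S = X^{1/2}\Lambda^{-J_0}, \qquad W = \frac{X}{7\Lambda S}. $$
Let $\CS$ be as above and let $\CT$ be as in Lemma \ref{lem:pairs}. To a quadruple $(w,x,L,s) \in \CT \times \CS$ we attach the numbers
$$ q = Lw+1, \qquad u = xw+1, \qquad y = L-x, \qquad n = (s-1)q+u. $$
They satisfy
$$ \tfrac{1}{14}X^{1/2}\Lambda^{J_0} = \tfrac12 \Lambda W < u < q \leq 2\Lambda W+1, \qquad X \ll n < sq \leq X, $$
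as well as the identity
\begin{equation}\label{eq:identity}
Ln - y = (Lw+1)(Ls-y).
\end{equation}
We have $q(L\lambda)^{-J} \gg X^{1/2}$ and $s + Jq^{1/2} = o(X^{1/2})$, so all the hypotheses of Proposition \ref{construction} hold. Hence there is a pairwise balanced design on $n$ points whose block sizes are primes exceeding $S/2$. With $C = (K+5)J_0+1$, we have $S/2 \geq n^{1/2}(\log n)^{-C}$.

Let $f(n)$ be the number of quadruples giving rise to $n$. It remains to show that $f$ is positive at $\gg X$ integers. By Lemma \ref{lem:pairs} and \eqref{eq:S-size},
\begin{equation}\label{eq:first-moment}
T := \sum_n f(n) = |\CT||\CS| \gg \frac{X\Lambda}{(\log X)^{K+2}} = X(\log X)^3.
\end{equation}
By the Cauchy--Schwarz inequality, it is enough to prove that
\begin{equation}\label{eq:second-moment}
\sum_n f(n)^2 \ll \frac{T^2}{X}.
\end{equation}
The left side counts the pairs of quadruples $(w,x,L,s)$ and $(w',x',L',s')$ with the same value of $n$. We write $q',u',y'$ for the numbers attached to the second quadruple, and we distinguish two cases according to whether
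$$ \Delta = L'x - Lx' = Ly'-L'y $$
vanishes.

First suppose that $\Delta = 0$, and fix the first quadruple. Since $x'/L' = x/L$ and $L' < 2L$, there are at most $2\gcd(x,L)$ choices for $(x',L')$. By \eqref{eq:identity}, the prime $q' > X^{1/2}$ divides the positive integer $L'n - y' \leq \Lambda X$. This leaves at most two choices for $q'$, and $q'$ determines $w'$ and $s'$. So the pairs with $\Delta = 0$ number
$$ \ll |\CS| W \sum_{x,L \leq \Lambda} \gcd(x,L) \ll |\CS|W\Lambda^2\log\Lambda \ll T(\log X)^2\log\Lambda, $$
which is $O(T^2/X)$ by \eqref{eq:first-moment}.

Now suppose that $\Delta \neq 0$. Fix $(w',x',L') \in \CT$ and $\Lambda/2 < x < L \leq \Lambda$, and regard
$$ n(w,s) = (s-1)(Lw+1) + xw+1 $$
as a polynomial in $w$ and $s$. We need to count the pairs $(w,s)$ with $(w,x,L,s) \in \CT \times \CS$ for which $n(w,s) = (s'-1)q'+u'$ with some $s' \in \CS$. Each of them lies in the set
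$$ \mathcal{B} = \{(w,s) \in \Z^2: W < w \leq 2W, \ S \leq s \leq 3S, \ n(w,s) \equiv u' \pmod{q'}\}. $$
Define
$$ P(w,s) = (Lw+1)(xw+1) \prod_{i=1}^K (s+c_i) \prod_{i=1}^K \big(n(w,s) - u' + (1+c_i)q'\big). $$
For a pair that we are counting, the factors in the last product are equal to $q'(s'+c_i)$. Hence $P(w,s)$ has no prime factor below
$$ z = X^{\min(\eta/3,\,1/30)}. $$
We shall apply Lemma \ref{lem:sieve} to the values of $P$ on $\mathcal{B}$, with
$$ \kappa = 2K+2, \qquad M = Lx\prod_{i}|y+Lc_i| \prod_{i<j}|c_i-c_j|, $$
and with $\rho(d)$ the proportion of pairs $(w,s)$ modulo $d$ at which $P$ vanishes. Note that $M \neq 0$ because $0 < y < L$, and that $y \mid M$ because one of the $c_i$ is zero.

To check the hypothesis on $\rho$, let $p < z$ be a prime not dividing $M$, and work in $\F_p^2$. The first $K+2$ factors of $P$ vanish on the distinct lines $w = -1/L$, $w = -1/x$ and $s = -c_i$. By \eqref{eq:identity}, the remaining factors vanish on the curves
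$$ (Lw+1)(Ls-y) = \gamma_i, \qquad \text{where } \gamma_i = Lu' - y - L(1+c_i)q'. $$
The $\gamma_i$ are distinct modulo $p$, since $p \nmid Mq'$. If $\gamma_i \neq 0$, the curve is a hyperbola with $p-1$ points. If $\gamma_i = 0$, it is the union of the line $w = -1/L$, which we have already counted, and the line $s = y/L$, which is new because $p \nmid y+Lc_j$ for all $j$. The zero set of $P$ is therefore a union of $\kappa$ sets, each with $p-1$ or $p$ points, any two of which share at most one point. It follows that
$$ \kappa p - \kappa^2 \leq p^2\rho(p) \leq \kappa p. $$

Next we find the distribution of $\mathcal{B}$ in residue classes. By \eqref{eq:identity}, the congruence that defines $\mathcal{B}$ is equivalent to
\begin{equation}\label{eq:hyperbola}
(Lw+1)(Ls-y) \equiv Lu'-y \pmod{q'}.
\end{equation}
Since $L'u' = x'q'+y'$, we have $L'(Lu'-y) \equiv \Delta \pmod{q'}$. As $0 < |\Delta| \leq \Lambda^2 < q'$, the right side of \eqref{eq:hyperbola} is nonzero modulo $q'$. We now use a standard consequence of Weil's bound for Kloosterman sums (see \cite{Shparlinski}). If $p$ is a prime, $p \nmid \gamma$, and $I_1,I_2$ are intervals of at most $p$ integers, then
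\begin{equation}\label{eq:kloosterman}
|\{(t_1,t_2) \in I_1 \times I_2: t_1t_2 \equiv \gamma \pmod p\}| = \frac{|I_1||I_2|}{p} + O(p^{1/2+o(1)}).
\end{equation}
Let $d \leq z^2$, and substitute $w = w_0 + dt_1$ and $s = s_0 + dt_2$ in \eqref{eq:hyperbola}. Since $Ld$ is invertible modulo $q'$, the congruence takes the form in \eqref{eq:kloosterman} after a translation of $t_1$ and $t_2$. The two intervals have lengths $W/d+O(1)$ and $2S/d+O(1)$, both less than $q'$. So each residue class $(w_0,s_0)$ modulo $d$ contains
$$ \frac{Z}{d^2} + O(X^{1/4+o(1)}) $$
elements of $\mathcal{B}$, where $Z = 2WS/q' \asymp S/\Lambda$. Summing over the $d^2\rho(d) \leq z^4$ classes on which $P$ vanishes, we see that Lemma \ref{lem:sieve} applies with $E = z^4X^{1/4+o(1)}$.

We have $Ez^2 \leq X^{9/20+o(1)}$, whereas $Z = X^{1/2-o(1)}$. The number of pairs $(w,s)$ being counted is thus
$$ \ll \frac{\psi(M)^{\kappa}S}{\Lambda(\log X)^{2K+2}}. $$
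As $(x,L)$ varies, each of $L$, $x$ and $|y+Lc_i|$ takes positive values of size $O(\Lambda)$, and takes each value $O(\Lambda)$ times. Hence $\sum_{x,L}\psi(M)^\kappa \ll \Lambda^2$, by H\"older's inequality and \eqref{eq:psi}. Summing also over $(w',x',L') \in \CT$, we find that the pairs of quadruples with $\Delta \neq 0$ number
$$ \ll |\CT| \cdot \frac{S}{(\log X)^K} \cdot \frac{\Lambda}{(\log X)^{K+2}} \ll \frac{T^2}{X}, $$
by \eqref{eq:S-size} and \eqref{eq:first-moment}. This establishes \eqref{eq:second-moment}, and with it Theorem \ref{thm-pbd}.

\begin{thebibliography}{99}

\bibitem{Beth}
T.~Beth.
\newblock Eine Bemerkung zur Absch\"atzung der Anzahl orthogonaler lateinischer Quadrate mittels Siebverfahren.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 53:284--288, 1983.

\bibitem{Bloom}
T.~F. Bloom.
\newblock Erd\H{o}s Problem \#724.
\newblock \texttt{https://www.erdosproblems.com/724}.

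\bibitem{BSP}
R.~C. Bose, S.~S. Shrikhande, and E.~T. Parker.
\newblock Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture.
\newblock {\em Canad. J. Math.}, 12:189--203, 1960.

\bibitem{BrouwerVanRees}
A.~E. Brouwer and G.~H.~J. van Rees.
\newblock More mutually orthogonal Latin squares.
\newblock {\em Discrete Math.}, 39:263--281, 1982.

\bibitem{BurattiPasotti}
M.~Buratti and A.~Pasotti.
\newblock Combinatorial designs and the theorem of Weil on multiplicative character sums.
\newblock {\em Finite Fields Appl.}, 15:332--344, 2009.

\bibitem{CES}
S.~Chowla, P.~Erd\H{o}s, and E.~G. Straus.
\newblock On the maximal number of pairwise orthogonal Latin squares of a given order.
\newblock {\em Canad. J. Math.}, 12:204--208, 1960.

\bibitem{ColbournDinitz}
C.~J. Colbourn and J.~H. Dinitz.
\newblock Mutually orthogonal Latin squares: a brief survey of constructions.
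\newblock {\em J. Statist. Plann. Inference}, 95:9--48, 2001.

\bibitem{Davenport}
H.~Davenport.
\newblock {\em Multiplicative number theory}.
\newblock Springer, New York, third edition, 2000.

\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On the combinatorial problems which I would most like to see solved.
\newblock {\em Combinatorica}, 1:25--42, 1981.

\bibitem{Evans}
A.~B. Evans.
\newblock {\em Orthomorphism graphs of groups}, volume 1535 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1992.

\bibitem{HalberstamRichert}
H.~Halberstam and H.-E. Richert.
\newblock {\em Sieve methods}.
\newblock Academic Press, London, 1974.

\bibitem{LidlNiederreiter}
R.~Lidl and H.~Niederreiter.
\newblock {\em Finite fields}.
\newblock Cambridge University Press, Cambridge, second edition, 1997.

\bibitem{Lu}
M.~G. Lu.
\newblock The maximum number of mutually orthogonal Latin squares.
\newblock {\em Kexue Tongbao (English Ed.)}, 30:154--159, 1985.

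\bibitem{MacNeish}
H.~F. MacNeish.
\newblock Euler squares.
\newblock {\em Ann. of Math. (2)}, 23:221--227, 1922.

\bibitem{Maynard}
J.~Maynard.
\newblock Small gaps between primes.
\newblock {\em Ann. of Math. (2)}, 181:383--413, 2015.

\bibitem{MaynardDense}
J.~Maynard.
\newblock Dense clusters of primes in subsets.
\newblock {\em Compos. Math.}, 152:1517--1554, 2016.

\bibitem{Pintz}
J.~Pintz.
\newblock Patterns of primes in arithmetic progressions.
\newblock In {\em Number theory -- Diophantine problems, uniform distribution and applications}. Springer, Cham, 2017.
\newblock ArXiv 1509.01564.

\bibitem{Rogers}
K.~Rogers.
\newblock A note on orthogonal Latin squares.
\newblock {\em Pacific J. Math.}, 14:1395--1397, 1964.

\bibitem{Romanoff}
N.~P. Romanoff.
\newblock \"Uber einige S\"atze der additiven Zahlentheorie.
\newblock {\em Math. Ann.}, 109:668--678, 1934.

\bibitem{Rosin}
C.~D. Rosin.
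\newblock Improved lower bounds for mutually orthogonal Latin squares (MOLS) at 33 orders, 2026.
\newblock ArXiv 2611.16299.

\bibitem{Shparlinski}
I.~E. Shparlinski.
\newblock Modular hyperbolas.
\newblock {\em Jpn. J. Math.}, 7:235--294, 2012.

\bibitem{Wilson72}
R.~M. Wilson.
\newblock Cyclotomy and difference families in elementary abelian groups.
\newblock {\em J. Number Theory}, 4:17--47, 1972.

\bibitem{Wilson74}
R.~M. Wilson.
\newblock Concerning the number of mutually orthogonal Latin squares.
\newblock {\em Discrete Math.}, 9:181--198, 1974.

\end{thebibliography}

\end{document}
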